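\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\T}{\mathsf{T}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{frontmatter}

\title{A Donsker--Varadhan Theorem for Every Genealogy and Application to Branching Brownian Motion among Random Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Brownian particles in $\Rd$, $d\geq 2$, that branch according to an arbitrary tree, deterministic or random, in a homogeneous Poisson field of spherical traps. We prove that the annealed probability that no particle hits a trap is given by a single strategy: empty a ball and keep all particles inside it. The upper and lower bounds differ by a constant factor and a bounded change of the radius, and no constant depends on the tree. This extends the Donsker--Varadhan theorem to every branching Brownian sausage, with an error of surface order. We also show, again uniformly in the tree, that the sausage conditioned on survival is close to a ball, and we prove a quenched estimate that holds for all trees simultaneously. For branching Brownian motion with a typical genealogy we obtain the leading term of the trap-avoiding asymptotics and, in the dyadic case, its logarithmic correction.
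\end{abstract}

\begin{keyword}
Branching Brownian motion \sep Poissonian traps \sep Wiener sausage \sep Isoperimetric profile \sep Maximal displacement
\MSC[2020] 60J80 \sep 60K37 \sep 60F10
\end{keyword}

\end{frontmatter}

\section{Introduction}

The probability that a branching Brownian motion (BBM) avoids a Poisson field of traps has been studied in \cite{E2000,EH2003,OC2013,OCE2017}, each time for a particular branching mechanism. We treat all branching mechanisms at once, for traps of constant intensity. The answer depends on the branching only through the law of the maximal displacement.

By a \emph{tree} $\T$ we mean a finite rooted tree whose edges are intervals of positive length. The height of a point is its time coordinate. Brownian motion indexed by $\T$ is the random continuous map $X:\T\to\Rd$ that sends the root to $x$ and has independent standard Brownian increments along the edges. Its law is $P_x$, and we write $P=P_0$, with expectation $E$. A \emph{genealogy} is a random tree with an arbitrary law. Given the tree, the particles move as above, and $P_x$ includes the average over the tree. Thus lifetimes and offspring numbers may have any joint law, and the tree may be conditioned on any event. The range and the maximal displacement are
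\[
R=X(\T),\qquad M=\max_{y\in R}|y-x| .
\]

Let $d\geq 2$, and let $\Pi$ be a Poisson process on $\Rd$ with constant intensity $\nu>0$, independent of the particles, with law $\mathbb{P}$ and expectation $\mathbb{E}$. The traps are
\[
K=\bigcup_{x_i\in\Pi}\bar B(x_i,a),\qquad a>0 .
\]
The closed $a$-neighborhood $R^a$ of the range is the \emph{branching Brownian sausage}. With $|\cdot|$ denoting volume, the annealed trap-avoiding probability is
\begin{equation}\label{p}
p=(\mathbb{E}\times P)(R\cap K=\emptyset)=E\,e^{-\nu|R^a|}.
\end{equation}

When $\T=[0,t]$, Donsker and Varadhan \cite{DV1975} proved that $-\log p\sim c(d,\nu)t^{d/(d+2)}$. This is the cost of emptying the best ball and staying in it. Sznitman's method of enlargement of obstacles \cite{S1998} gave a power saving in the error, as well as the quenched asymptotics. That the surviving path is confined to a ball and fills it was shown, in the continuum or on the lattice, in \cite{S1991,B1994,P1999,F2008,DFSX2020,BC2021}. These proofs rest on the principal Dirichlet eigenvalue or on large deviations for the occupation measure of one path. For a general tree the survival probability solves no linear equation, and neither tool applies directly.

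For supercritical branching, Engl\"{a}nder \cite{E2000} and \"{O}z and \c{C}a\u{g}lar \cite{OC2013} found the exponential decay rate of \eqref{p}. It is the cost of suppressing the branching, so it says little about the geometry of the sausage; see the discussion in \cite[Section 8]{E2007}. Engl\"{a}nder and den Hollander \cite{EH2003} and \"{O}z, \c{C}a\u{g}lar and Engl\"{a}nder \cite{OCE2017} made the geometry visible by letting the intensity decay like $|x|^{1-d}$. In their variational formulas the system empties a ball whose radius is set by the speed of BBM. Their upper bounds use the fact that a large population spreading at a deterministic speed finds every trap within reach.

We show that the link between trap avoidance and maximal displacement needs neither a large population nor a speed. Theorem~\ref{annealed} says that, up to a constant factor, the sausage in \eqref{p} may be replaced by a ball of radius $M+O(1)$. To our knowledge no estimate that is uniform in the tree was available before, even to first order. Theorem~\ref{shape} describes the sausage conditioned on survival, and Theorem~\ref{quenched} is the quenched counterpart. In Theorem~\ref{bbm} we apply the results to a BBM that is not allowed to suppress its branching.

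The proof has two parts. We attach to every bounded open set an \emph{isoperimetric radius}, and show that no tree stays in the set more easily than in the ball of that radius (Theorem~\ref{fk}). Perforating a set reduces this radius even when it hardly changes the volume. We then enclose every possible range in a perforated set that has a short description (Proposition~\ref{containers}), and take a union bound.

The first part uses the comparison of mass concentrations due to Talenti \cite{T1976} and Bandle \cite{B1976}; see also \cite{ALT1990}, and \cite{BM1982} for comparisons through an isoperimetric profile. What makes it useful here is that this order is preserved by products, and hence by branching. Coarse graining the obstacles to reduce entropy is Sznitman's idea \cite{S1998}, although we use perimeters where he uses capacities and eigenvalues. The word ``container'' is borrowed from combinatorics \cite{BMS2015}.

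The paper is organized as follows. Section 2 states the main results, and Section 3 contains four lemmas. Section 4 treats confinement in a general open set, and Section 5 constructs the containers. Theorems~\ref{annealed} and \ref{shape} are proved in Section 6, Theorem~\ref{quenched} in Section 7, and Theorem~\ref{bbm} in Section 8.

\section{Main Results}

Let $\omega$ be the volume of the unit ball. The letters $c,C$ denote positive constants that may change from line to line and, except in Section 8, depend only on $d,a,\nu$. For a given genealogy, define
\[
F(r)=P(M\leq r),\qquad g(r)=-\log F(r),\qquad \Phi(r)=\nu\omega r^d+g(r),\qquad \Phi_*=\inf_{r>0}\Phi(r).
\]

\begin{theorem}[Annealed survival]\label{annealed}
Fix $d\geq2$, $a$, $\nu$. There is a constant $C$ such that, for every genealogy,
\begin{equation}\label{main}
E\,e^{-\nu\omega(M+a)^d}\ \leq\ E\,e^{-\nu|R^a|}\ \leq\ C\,E\,e^{-\nu\omega(M-C)_+^d},
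\end{equation}
and
\begin{equation}\label{var}
\bigl|\log p+\Phi_*\bigr|\leq C\bigl(1+\Phi_*^{1-1/d}\bigr).
\end{equation}
\end{theorem}

For $\T=[0,t]$ we have $g(r)=\lambda_d t/r^2+O(1)$, where $\lambda_d$ is the principal Dirichlet eigenvalue of $-\frac12\Delta$ in the unit ball. Then \eqref{var} is the Donsker--Varadhan theorem, with error $O(t^{(d-1)/(d+2)})$. For $k$ independent paths, $g$ is multiplied by $k$, and \eqref{var} holds uniformly in $k$ and $t$.

In general, \eqref{var} turns any small-ball estimate into trap-avoiding asymptotics. Suppose for instance that $g(\varepsilon)\sim\kappa\varepsilon^{-\gamma}$ as $\varepsilon\to0$, with $\kappa,\gamma>0$, and multiply all edge lengths by $\lambda^2$. Then, as $\lambda\to\infty$,
\[
-\log p\sim(d+\gamma)\Bigl(\frac{\nu\omega}{\gamma}\Bigr)^{\frac{\gamma}{d+\gamma}}\Bigl(\frac{\kappa}{d}\Bigr)^{\frac{d}{d+\gamma}}\lambda^{\frac{d\gamma}{d+\gamma}} .
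\]

Next, let $\widehat P$ be the annealed law of the particles conditioned on survival, so that $\mathrm{d}\widehat P=p^{-1}e^{-\nu|R^a|}\dd P$. For a deterministic tree with at least one edge, $\Phi$ is strictly convex by Lemma~\ref{gauss} and has a unique minimizer $r_*$.

\begin{theorem}[Shape of the sausage]\label{shape}
Fix $d\geq2$, $a$, $\nu$. For every deterministic tree with at least one edge, with $\widehat P$-probability at least $1-C\exp(-c\,r_*^{d-1})$,
\[
\inf_{x\in\Rd}\bigl|R^a\,\triangle\,B(x,r_*)\bigr|\leq Cr_*^{d-1/3}
\qquad\text{and}\qquad
\bigl|R^{2a}\setminus R^a\bigr|\leq Cr_*^{d-1}.
\]
\end{theorem}

The second estimate says that the boundary of the sausage, including all holes and tentacles, is of surface order. For a random genealogy the theorem applies conditionally on the tree.

For the quenched problem, put
\[
r_L=\Bigl(\frac{d\log L}{\nu\omega}\Bigr)^{1/d}.
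\]
Up to a bounded error, this is the radius of the largest trap-free ball in $B(0,L)$.

\begin{theorem}[Quenched survival]\label{quenched}
Fix $d\geq2$, $a$, $\nu$. For $\mathbb{P}$-almost every trap configuration there is $L_0$ such that, for all $L\geq L_0$ and all genealogies,
\[
P(M\leq r_L-C)\ \leq\ \sup_{x}P_x\bigl(R\subset B(0,L)\setminus K\bigr)\ \leq\ 2P\bigl(M\leq r_L+C(\log r_L)^2\bigr).
\]
\end{theorem}

Here $L_0$ does not depend on the tree, and there is no relation between $L$ and the size of the tree. Taking $\T=[0,t]$ and $L=t$ gives the upper bound in Sznitman's quenched asymptotics $\exp\{-(1+o(1))\lambda_dt/r_t^2\}$.

Finally, consider a BBM with branching rate $\beta$ and mean offspring number $1+m\in(1,\infty)$. Let $\T_t$ be its genealogical tree up to time $t$, and let
\[
p_t=(\mathbb{E}\times P)(R\cap K=\emptyset\mid\T_t).
\]
The traps and the motion are averaged, but the branching is typical.

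\begin{theorem}[BBM with a typical genealogy]\label{bbm}
Let $d\geq2$.
\begin{enumerate}
\item Conditioned on non-extinction, $t^{-d}\log p_t\to-\nu\omega(2\beta m)^{d/2}$ in probability.
\item For strictly dyadic branching, the family
\[
\Bigl(\frac{-\log p_t}{\nu\omega}\Bigr)^{1/d}-\sqrt{2\beta}\,t+\frac{3d}{2\sqrt{2\beta}}\log t,\qquad t\geq1,
\]
is tight.
\end{enumerate}
\end{theorem}

Without traps, the logarithmic term in the radius of dyadic BBM has coefficient $(d-4)/(2\sqrt{2\beta})$ \cite{M2015}. The traps change $d-4$ into $-3d$, whatever the values of $a$ and $\nu$.

\begin{remark}
Theorems~\ref{annealed}--\ref{quenched} also hold for continuous Brownian motion indexed by a compact real tree, such as the Brownian snake. Indeed, Theorem~\ref{fk}, the convexity of $g$ and the upper bound of Theorem~\ref{quenched} pass to the limit along an increasing sequence of finite subtrees with dense union. Section 6 uses nothing else about the tree.
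\end{remark}

We do not treat soft obstacles, and Theorem~\ref{shape} does not exclude thin tentacles. We also keep the intensity constant, since in the decaying field of \cite{EH2003,OCE2017} the best clearing may lie far from the origin.

\section{Preparations}

In this section all trees are deterministic. Lemma~\ref{gauss} is used for Theorems~\ref{shape}--\ref{bbm}, Lemma~\ref{glue} for Theorems~\ref{quenched} and \ref{bbm}, and Lemma~\ref{cut} for Theorem~\ref{quenched}. Lemma~\ref{fill} is needed in the construction of containers.

By Brownian scaling we assume from now on that $a=\sqrt d$. A \emph{cell} is a cube $z+[0,1]^d$ with $z\in\mathbb{Z}^d$, so cells have diameter $a$.

\begin{lemma}[Gaussian estimates]\label{gauss}
For every tree the following hold.
\begin{enumerate}
\item The function $g$ is finite and convex on $(0,\infty)$, and $t\mapsto g(e^t)$ is convex.
\item $P_x(R\subset\bar B(0,r))\leq F(r)$ for all $x$ and $r$.
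\item If $A\geq1$ and $g(r)\leq2A$, then $P(M>CAr)\leq e^{-2A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $P$, the variable $M$ is the supremum norm of a centered Gaussian process. Positivity of $F$, convexity of $g$ and part 2 follow from the standard properties of Gaussian measures, namely log-concavity and Anderson's inequality \cite{Bo1998}. By \cite{CFM2004}, $t\mapsto\mu(e^tG)$ is log-concave for every centered Gaussian measure $\mu$ and every symmetric convex set $G$ in finite dimensions. Approximating $M$ by maxima over finite sets gives the rest of part 1.

Let $h$ be the height of the tree. Looking at one line of descent, we get $e^{-2A}\leq Ce^{-ch/r^2}$, so $h\leq CAr^2$. Gaussian concentration gives $P(\pm(M-EM)\geq u)\leq e^{-u^2/2h}$. The lower tail shows that $EM\leq r+2\sqrt{Ah}$. The upper tail then gives $P(M>r+4\sqrt{Ah})\leq e^{-2A}$.
\end{proof}

We call $\T_0,\dots,\T_k$ a \emph{decomposition} of $\T$ if $\T$ is built from $\T_0$ by attaching the roots of $\T_1,\dots,\T_k$, in this order, to points of the tree built so far. Quantities that refer to $\T_i$ carry the index $i$.

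\begin{lemma}[Gluing]\label{glue}
For every decomposition, every open set $\Omega$ and every $r\geq1$,
\[
\sup_xP_x(R\subset\Omega)\leq\prod_{i=0}^k\sup_xP_x(R_i\subset\Omega),
\qquad
F(r+1)\geq(Cr)^{-dk}\prod_{i=0}^kF_i(r).
\]
\end{lemma}

\begin{proof}
The increments on different pieces are independent, and successive conditioning gives the first inequality.

Let $o_i$ be the root of $\T_i$. Let $G$ be the event that $|X-X(o_i)|\leq r$ on $\T_i$ for every $i$, so that $P(G)=\prod_iF_i(r)$. Put $Y=(X(o_1),\dots,X(o_k))$, and tile $\Rd$ by translates of $q=[-d^{-1/2},d^{-1/2}]^d$. On $G$, each $X(o_i)$ with $i\geq1$ is within distance $r$ of some $X(o_j)$ with $j<i$. Hence $Y$ lies in one of at most $(Cr)^{dk}$ fixed translates of $q^k$. The function $z\mapsto P(G,\,Y\in z+q^k)$ is even and log-concave, so it is largest at $z=0$. Therefore $P(G,\,Y\in q^k)\geq(Cr)^{-dk}P(G)$, and on this event $M\leq r+1$.
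\end{proof}

\begin{lemma}[Cutting]\label{cut}
Let $r,A>0$. Every tree has a decomposition with $g_0(r)<A$ and $A\leq g_i(r)\leq2A$ for $i\geq1$.
\end{lemma}

\begin{proof}
Call $g(r)$ the cost of a tree. Costs add when trees are joined at their roots. If an edge is added below the root, the cost is continuous in the length of that edge, because $M$ is almost surely continuous in this length and has no atom at $r$ by Lemma~\ref{gauss}.

Suppose that the tree has cost at least $A$. Choose a vertex whose tree of descendants has cost at least $A$, while this fails for each of its children. If every branch issuing from this vertex has cost at most $A$, then some union of these branches has cost in $[A,2A]$. Otherwise, by continuity, the descendants of some point on one of the outgoing edges form a tree of cost $A$. Remove the piece just found, keeping its root, and repeat.

The number of leaves never increases. A tree with a bounded number of leaves and cost at least $A$ has height bounded below, so the procedure stops. List the pieces in reverse order of removal.
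\end{proof}

We write $\Per(E)$ for the De Giorgi perimeter of $E\subset\Rd$, and $\Per(E;Q)$ for its perimeter in the interior of $Q$; see \cite{Mg2012}. Let
\[
I(s)=d\,\omega^{1/d}s^{1-1/d}
\]
be the perimeter of a ball of volume $s$. The isoperimetric inequality is $\Per(E)\geq I(|E|)$. If $Q$ is a cube, or the union of two equal cubes with a common face, then
\begin{equation}\label{rel}
\min\{|Q\cap E|,|Q\setminus E|\}^{1-1/d}\leq C\Per(E;Q).
\end{equation}
For a cube $Q$, we write $\lambda Q$ for the concentric cube that is $\lambda$ times as wide. The next lemma is the classical density argument from the theory of minimal surfaces.

\begin{lemma}[Filling a hole]\label{fill}
There is $\delta=\delta(d)\in(0,1)$ with the following property. Let $E$ be a bounded set of finite perimeter, and let $Q$ be a cube of side $\ell$ with $|5Q\setminus E|\geq1$ and $|7Q\setminus E|\leq\delta\ell^d$. Then $\Per(E\cup Q')\leq\Per(E)-\delta$ for some cube $Q'\subset7Q$.
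\end{lemma}

\begin{proof}
Take $\delta<\min\{1,\omega4^{-d},I(1)/2\}$. For $0\leq t\leq\ell$, let $Q_t$ be the concentric cube of side $5\ell+2t$, and let $h(t)=|Q_t\setminus E|\geq1$. For almost every $t$,
\[
\Per(E\cup Q_t)=\Per(E)-\Per(E;Q_t)+h'(t),\qquad \Per(Q_t\setminus E)=\Per(E;Q_t)+h'(t).
\]
Thus $\Per(E)-\Per(E\cup Q_t)\geq I(h(t))-2h'(t)$. If $h'\geq I(h)/4$ almost everywhere, then $h(\ell)\geq\omega(\ell/4)^d$, contrary to the assumption. So for some $t$ the perimeter drops by at least $I(1)/2$.
\end{proof}

\section{Confinement in an open set}

For a nonempty bounded open set $\Omega$ and $s>0$, define
\[
\kappa(s)=\inf\Bigl\{\frac{\Per(E)}{I(|E|)}:\ E\subset\Omega,\ |E|\geq s\Bigr\},
\qquad
\rho(\Omega)=\int_0^{|\Omega|}\frac{\mathrm{d}s}{\kappa(s)I(s)} .
\]
The function $\kappa$ is nondecreasing, with values in $[1,\infty]$. We call $\rho(\Omega)$ the \emph{isoperimetric radius} of $\Omega$. If $\theta(s)$ is the same integral over $[0,s]$, then $\omega\theta(s)^d\leq s$, and hence $(\omega\theta^d)'\leq1/\kappa$. Therefore
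\begin{equation}\label{effvol}
\omega\rho(\Omega)^d\leq\int_0^{|\Omega|}\frac{\mathrm{d}s}{\kappa(s)} .
\end{equation}

\begin{theorem}[Faber--Krahn inequality for trees]\label{fk}
For every genealogy, every nonempty bounded open set $\Omega$ and every $x$,
\[
P_x(R\subset\Omega)\leq P\bigl(M\leq\rho(\Omega)\bigr).
\]
\end{theorem}

With $\kappa$ replaced by $1$, this follows from the Brascamp--Lieb--Luttinger inequality \cite{BLL1974}. The gain from $\kappa>1$ is what will pay for the entropy of the possible ranges.

\subsection{Proof of Theorem~\ref{fk}}

It suffices to consider a deterministic tree. Let $V=|\Omega|$, and let $k$ be a smooth nondecreasing function on $[0,V]$ with $1\leq k\leq\kappa$. Put
\[
J=kI,\qquad\theta(s)=\int_0^s\frac{\mathrm{d}z}{J(z)},\qquad B=B(0,\theta(V)).
\]
We can choose $k$ so that $\theta(V)$ is arbitrarily close to $\rho(\Omega)$. So it is enough to show that $P_x(R\subset\Omega)\leq P(R\subset B)$. With $r(s)=(s/\omega)^{1/d}$ we have $J'\geq kI'=k(d-1)/r$ and $\theta\geq r/k$. Hence
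\begin{equation}\label{drift}
J'\geq\frac{d-1}{\theta}.
\end{equation}

Let $f\geq0$ be bounded and measurable on $\Omega$, with decreasing rearrangement $f^*$ on $[0,V]$. Let $h\geq0$ be a bounded, radial, nonincreasing function on $B$, viewed also as a function of the radius. Write $f\prec h$ if
\[
\int_0^sf^*(z)\dd z\leq\int_0^sh(\theta(z))\dd z\qquad\text{for all }s\in[0,V].
\]
We show that this relation is preserved by branching and by motion.

\medskip
\noindent\underline{Branching:}
Suppose that $f_1\prec h_1$ and $f_2\prec h_2$. By the Hardy--Littlewood inequality,
\[
\int_0^s(f_1f_2)^*\leq\int_0^sf_1^*f_2^*\leq\int_0^sh_1(\theta)f_2^*\leq\int_0^sh_1(\theta)h_2(\theta).
\]
The last two steps hold because a nonnegative nonincreasing function is a mixture of indicators of intervals $[0,z]$. Thus $f_1f_2\prec h_1h_2$.

\medskip
\noindent\underline{Motion:}
Let $f\prec h$ and $\tau>0$. Let $u\in H_0^1(\Omega)$ and $v\in H^1_0(B)$ solve
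\[
u-\tau\Delta u=f,\qquad v-\tau\Delta v=h .
\]
Both are bounded and nonnegative. The function $v$ is radial and $C^1$, and it is nonincreasing by the monotone coupling of Bessel processes. We claim that $u\prec v$. Put
\[
U(s)=\int_0^su^*,\qquad Y(s)=\int_0^sv(\theta).
\]
By the P\'{o}lya--Szeg\H{o} inequality, $u^*$ is locally absolutely continuous on $(0,V]$ and $u^*(V)=0$. Since the resolvent is symmetric and sub-Markovian, $U(s)\leq\int_0^sf^*$.

Fix $0<s<s'\leq V$, put $\eta=u^*(s)-u^*(s')$, and test the equation for $u$ with $\varphi=\min\{(u-u^*(s'))_+,\eta\}$. For $u^*(s')<t<u^*(s)$, the set $\{u>t\}$ has volume in $[s,s']$, and so has perimeter at least $J(s)$. Also, $\nabla\varphi$ vanishes outside a set of volume at most $s'-s$. The coarea formula and the Cauchy--Schwarz inequality give
\[
\tau\frac{(\eta J(s))^2}{s'-s}\leq\tau\int|\nabla\varphi|^2=\int_{u^*(s')}^{u^*(s)}\int_{\{u>t\}}(f-u)\dd x\dd t\leq\eta\Bigl(\int_0^{s'}f^*-U(s)\Bigr).
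\]
Divide by $\eta$, or use $U(s)\leq\int_0^sf^*$ if $\eta=0$. Letting $s'\downarrow s$, we obtain
\begin{equation}\label{sub}
U-\tau J^2U''\leq\int_0^sf^*\qquad\text{for almost every }s.
\end{equation}

On the other hand, $J^2Y''=Jv'(\theta)$. By \eqref{drift} and $v'\leq0$,
\[
\bigl(Jv'(\theta)\bigr)'=v''(\theta)+J'v'(\theta)\leq(\Delta v)(\theta)=\tau^{-1}(v-h)(\theta).
\]
Integrating from $0$, we get
\begin{equation}\label{super}
Y-\tau J^2Y''\geq\int_0^sh(\theta).
\end{equation}
By \eqref{sub} and \eqref{super}, the function $H=U-Y$ satisfies $H\leq\tau J^2H''$ almost everywhere, with $H(0)=0$ and $H'(V)=0$. If $H$ had a positive maximum at $s_0\in(0,V]$, then $H'(s_0)=0$ and $H''>0$ almost everywhere near $s_0$. Then $H(s)>H(s_0)$ for $s$ slightly smaller than $s_0$, a contradiction. Hence $u\prec v$.

Iterate this $n$ times with $\tau=t/(2n)$, and let $n\to\infty$. The iterates converge in $L^2$ to $P_t^\Omega f$ and $P_t^Bh$, where $P_t^\Omega$ and $P_t^B$ are the semigroups of killed Brownian motion. Therefore $P_t^\Omega f\prec P_t^Bh$.

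\medskip
\noindent\underline{Conclusion:}
The function $f(x)=P_x(R\subset\Omega)$ is computed from the leaves to the root. One starts with the constant $1$, applies $P_t^\Omega$ along an edge of length $t$, and multiplies at each vertex. The same steps in $B$ produce $h(x)=P_x(R\subset B)$. Since $1\prec1$, we get $f\prec h$. Dividing by $s$ and letting $s\to0$ gives $f\leq h(0)$ almost everywhere. Since $R$ is compact and $\Omega$ is open, $f$ is lower semicontinuous by Fatou's lemma. So $f\leq h(0)$ everywhere. \qed

\section{Containers}

An \emph{animal} is a connected finite union of cells that contains the origin. For a bounded set $E$, define its asymmetry by
\[
\mathcal{A}(E)=\inf\{|E\,\triangle\,B|:B\text{ is a ball}\}.
\]
There are exponentially many animals of volume $n$, which is too many for a union bound. The next result groups them into few containers. The number $D(S)$ measures how far the container falls short of a ball of volume $n$.

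\begin{proposition}[Containers]\label{containers}
Let $d\geq2$ and $\varepsilon>0$. There are constants $C_1,C_2$, depending only on $d$ and $\varepsilon$, and for each animal $S$ a bounded open set $\Omega(S)$ containing the interior of $S$, with the following properties. Put
\begin{equation}\label{defD}
n=|S|,\qquad\sigma=n^{1-1/d},\qquad D(S)=n+C_1\sigma-\omega\rho(\Omega(S))^d .
\end{equation}
\begin{enumerate}
\item $\Per(S)+\mathcal{A}(S)^3/n^2\leq C_2D(S)$. In particular, $D(S)>0$.
\item For all $n$ and $u\geq0$, the animals with $|S|=n$ and $D(S)\leq u$ have at most $e^{\varepsilon u}$ distinct containers $\Omega(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $b\geq2\cdot3^d$ be a power of $2$, to be chosen in Step 4. In this proof $c,C$ depend only on $d$, and $C_b$ depends only on $d$ and $b$. There are finitely many animals with $n\leq(3b)^d$. For these we let $\Omega(S)$ be the interior of $S$, and both claims hold once $C_1$ and $C_2$ are large. From now on $n>(3b)^d$.

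\medskip
\noindent\underline{Step 1: construction.}
Consider the closed dyadic cubes of sides $\ell=b,2b,4b,\dots$, which we call $\ell$-cubes. Such a cube $Q$ is \emph{empty} if it contains no cell of $S$, \emph{full} if $3Q\subset S$, and \emph{mixed} otherwise. The children of an empty cube are empty, and those of a full cube are full. Let $N_\ell$ be the number of mixed $\ell$-cubes, and put $N=N_b\leq n$. Let $U$ be the union of the full $b$-cubes.

For each mixed $b$-cube $Q$, choose a cell $y_Q\subset3Q$ that is not a cell of $S$. Define $\Omega=\Omega(S)$ as the interior of the union of the nonempty $b$-cubes, with all the cells $y_Q$ removed. It contains the interior of $S$, and hence contains $U$. Every cell of $S$ with an exposed face lies in a mixed $b$-cube. Thus
\begin{equation}\label{crude}
|\Omega\setminus S|\leq|\Omega\setminus U|\leq b^dN,\qquad\Per(S)\leq2d\,b^dN,\qquad I(|\Omega|)\leq\Sigma:=I(b^dn)=C_b\sigma .
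\end{equation}

\medskip
\noindent\underline{Step 2: the gain from the scale $b$.}
Let $Q$ be a mixed $b$-cube. We claim that $|(S\setminus U)\cap3Q|\geq b$. If $3Q$ contains a full $b$-cube, then $Q\subset S$ and the claim is clear. Otherwise $|U\cap3Q|=0$. In that case $3Q$ contains at least $b$ cells of $S$, because $S$ is connected and is not contained in $3Q$. Summing over $Q$ gives
\begin{equation}\label{volgain}
n-|U|\geq3^{-d}bN .
\end{equation}

Let $E\subset\Omega$. For a mixed $b$-cube $Q$ we have $|3Q\setminus E|\geq1$, so \eqref{rel} gives $|E\cap3Q|\leq C_b\Per(E;3Q)$. Summing over $Q$, we find $\Lambda=\Lambda(d,b)$ such that
\begin{equation}\label{cheeger}
|E\setminus U|\leq\Lambda\Per(E).
\end{equation}
Hence $1/\kappa(|U|+z)\leq\min\{1,\Lambda\Sigma/z\}\leq(\Lambda\Sigma/z)^{1/2}$, and
\[
\int_{|U|}^{|\Omega|}\frac{\mathrm{d}s}{\kappa(s)}\leq2(\Lambda\Sigma b^dN)^{1/2}\leq N+C_b\sigma .
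\]
Put
\[
\Gamma=\int_0^{|U|}\Bigl(1-\frac1{\kappa(s)}\Bigr)\dd s .
\]
By \eqref{effvol} and \eqref{volgain},
\begin{equation}\label{Dlower}
D(S)\geq c\,bN+\Gamma+(C_1-C_b)\sigma .
\end{equation}

\medskip
\noindent\underline{Step 3: the larger scales.}
We show that, for every dyadic $\ell>b$,
\begin{equation}\label{Nl}
N_\ell\leq3^d+C\Bigl(\frac b\ell\Bigr)^{1/2}N+\frac{C\Gamma}{\ell}+\frac{C_b}{\ell}\bigl(\sigma+\sqrt{\sigma\Gamma}\bigr).
\end{equation}
The idea is that a mixed $\ell$-cube either is near many mixed $b$-cubes, or marks a small hole in a region that is almost full. Such holes raise $\kappa$.

If $S\subset3Q$ for some $\ell$-cube $Q$, then $N_\ell\leq3^d$. Assume that this is not the case. For a mixed $\ell$-cube $Q$, let $j$ be the number of mixed $b$-cubes in $7Q$. Call $Q$ \emph{sparse} if $j<c_1(\ell/b)^{1/2}$, where $c_1=c_1(d)$ is small. The number of mixed $\ell$-cubes that are not sparse is at most $C(b/\ell)^{1/2}N$.

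Let $Q$ be sparse. A $b$-cube adjacent to a full $b$-cube is not empty, so $\Per(U;7Q)\leq2d\,b^{d-1}j$. Since $d/(d-1)\leq2$, \eqref{rel} yields
\[
\min\{|7Q\cap U|,|7Q\setminus U|\}\leq Cb^dj^2 .
\]
If the minimum were the first term, $7Q$ would contain at most $Cj^2+j<\ell/b$ nonempty $b$-cubes. This is impossible, because $S$ connects $Q$ to the complement of $3Q$. So $|7Q\setminus U|\leq Cc_1^2b^{d-1}\ell$.

Moreover, $3Q$ contains two adjacent cells of which exactly one belongs to $S$. Hence $3Q$ contains a mixed $b$-cube $Q'$, and $y_{Q'}\subset5Q$. With $\delta$ from Lemma~\ref{fill} and $c_1$ small enough, we have shown that
\begin{equation}\label{hole}
|7Q\setminus U|\leq\tfrac12\delta\ell^d,\qquad|5Q\setminus\Omega|\geq1 .
\end{equation}

Select a fraction at least $7^{-d}$ of the sparse cubes so that the cubes $7Q$ have disjoint interiors. Let $q$ be the number selected, and put $w=\delta q\ell^d/8$. By \eqref{hole}, $w\leq|U|$. If $w<2\Lambda\Sigma$, then $q\leq C_b\sigma\ell^{-d}$ and \eqref{Nl} follows. So suppose that $w\geq2\Lambda\Sigma$.

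Let $E\subset\Omega$ satisfy $|E|\geq|U|-w$ and $\Per(E)\leq2I(|E|)$. By \eqref{cheeger}, $|E\setminus U|\leq w$, and therefore $|U\setminus E|\leq2w=\delta q\ell^d/4$. By \eqref{hole}, at least $q/2$ of the selected cubes satisfy $|7Q\setminus E|\leq\delta\ell^d$. Apply Lemma~\ref{fill} in these cubes one after another. The resulting set contains $E$, so its perimeter is at least $I(|E|)$. Hence $\Per(E)\geq I(|E|)+\delta q/2$. It follows that
\[
\kappa(s)\geq1+\min\Bigl\{1,\frac{\delta q}{2\Sigma}\Bigr\}\quad\text{for }s>|U|-w,
\qquad\text{and so}\qquad
\Gamma\geq\frac w2\min\Bigl\{1,\frac{\delta q}{2\Sigma}\Bigr\}.
\]
Solving for $q$ gives $q\leq C\Gamma\ell^{-d}+C_b\sqrt{\sigma\Gamma}\,\ell^{-d/2}$. This proves \eqref{Nl}.

\medskip
\noindent\underline{Step 4: counting.}
Let $\ell_n$ be the smallest power of $2$ that is at least $n$. The $2^d$ cubes of side $\ell_n$ with a corner at the origin cover $S$. Given $n$, we encode $\Omega$ by a binary word. First list the types of these $2^d$ cubes. Then, going down to the scale $b$, list the types of the children of each mixed cube. Finally, list the position of each $y_Q$ in $3Q$. The word determines $\Omega$, and its length $H$ satisfies
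\[
H+1\leq C+C\sum_{b<\ell\leq\ell_n}N_\ell+CN\log b .
\]
Sum \eqref{Nl} over dyadic $\ell$, and use $\log\ell_n\leq C\sigma$ and $C_b\sqrt{\sigma\Gamma}\leq\Gamma/b+C_b\sigma$. This gives
\[
H+1\leq C\,\frac{\log b}{b}\,(bN+\Gamma)+C_b\sigma .
\]
Choose $b$ large, and then $C_1$ large. By \eqref{Dlower}, $H+1\leq\varepsilon D(S)$. There are fewer than $2^{\varepsilon u}$ words of length at most $\varepsilon u-1$, which proves part 2.

\medskip
\noindent\underline{Step 5: perimeter and asymmetry.}
By \eqref{crude} and \eqref{Dlower}, $\Per(S)+|\Omega\setminus S|\leq C_bD(S)$. Let $\alpha=\mathcal{A}(S)\leq n$. If $\alpha\leq4|\Omega\setminus S|$, then $\alpha^3/n^2\leq\alpha\leq C_bD(S)$.

Otherwise, every $E\subset\Omega$ with $|E|\geq n-\alpha/4$ satisfies $|E\,\triangle\,S|\leq3\alpha/4$. Hence $\mathcal{A}(E)\geq\alpha/4$ and $|E|\leq2n$. The quantitative isoperimetric inequality \cite{FMP2008} states that
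\[
\Per(E)\geq I(|E|)\bigl(1+c\,\mathcal{A}(E)^2/|E|^2\bigr).
\]
So $\kappa(s)\geq1+c\alpha^2/n^2$ for $s\geq n-\alpha/4$, and \eqref{effvol} gives $\omega\rho(\Omega)^d\leq n+|\Omega\setminus S|-c\alpha^3/n^2$. Again $\alpha^3/n^2\leq C_bD(S)$. This proves part 1.
\end{proof}

\section{Proofs of Theorems~\ref{annealed} and \ref{shape}}

Let $S$ be the union of the cells that meet $R$. It is an animal, $R$ lies in its interior, and $S\subset R^a$. Apply Proposition~\ref{containers} with $\varepsilon=\nu/4$, and write $n=|S|$, $D=D(S)$, $\rho=\rho(\Omega(S))$. Both theorems follow from the estimate
\begin{equation}\label{key}
E\bigl[e^{-\nu n+\nu D/4};\ \lceil\rho\rceil=k\bigr]\leq\exp\bigl\{-\Phi(k)+Ck^{d-1}\bigr\},\qquad k=1,2,\dots,
\end{equation}
which holds for every genealogy.

To prove \eqref{key}, fix an integer $u\geq0$ and consider the event $\{\lceil\rho\rceil=k,\lfloor D\rfloor=u\}$. On this event, \eqref{defD} gives $n\leq\omega k^d+u+1$. Hence $C_1\sigma\leq Ck^{d-1}+u/4$, and \eqref{defD} in turn gives
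\[
n\geq\omega k^d+\tfrac34u-Ck^{d-1}.
\]
By part 2 of Proposition~\ref{containers}, at most $(\omega k^d+u+1)e^{\nu(u+1)/4}$ containers can occur on this event. By Theorem~\ref{fk}, each of them contains $R$ with probability at most $F(k)$. The event therefore contributes at most
\[
(\omega k^d+u+1)\,e^{-\nu u/4}\exp\bigl\{-\nu\omega k^d+Ck^{d-1}\bigr\}F(k)
\]
to the left-hand side of \eqref{key}. Summing over $u$ proves \eqref{key}.

\subsection{Proof of Theorem~\ref{annealed}}

The lower bound in \eqref{main} holds because $R^a\subset\bar B(0,M+a)$. For the upper bound, $|R^a|\geq n$ and \eqref{key} give
\[
p\leq\sum_{k\geq1}e^{-\nu\omega k^d+Ck^{d-1}}P(M\leq k)=E\sum_{k\geq M\vee1}e^{-\nu\omega k^d+Ck^{d-1}} .
\]
Since $d\geq2$, the exponent is at most $C'-k-\nu\omega(k-C')_+^d$ for a suitable constant $C'$. This proves \eqref{main}.

To deduce \eqref{var}, choose $r$ with $\Phi(r)\leq\Phi_*+1$. Then $\nu\omega r^d\leq\Phi_*+1$, and
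\begin{equation}\label{plower}
p\geq e^{-\nu\omega(r+a)^d}F(r)\geq\exp\bigl\{-\Phi(r)-C(1+r^{d-1})\bigr\}.
\end{equation}
This is one half of \eqref{var}. For the other, let $k_0=\lceil(\Phi_*/\nu\omega)^{1/d}+C\rceil$, with $C$ from \eqref{main}. Splitting according to the value of $\lceil M\rceil$, we get
\[
E\,e^{-\nu\omega(M-C)_+^d}\leq e^{-\Phi_*}+\sum_{k=1}^{k_0}e^{-\nu\omega(k-1-C)_+^d}F(k)\leq(k_0+1)\,e^{-\Phi_*+C'k_0^{d-1}}.
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{shape}}

We may assume that $r_*\geq1$, since otherwise the statement is empty for large $C$. The function $g$ is convex, and $-\nu\omega d\,r_*^{d-1}$ is a subgradient of $g$ at $r_*$. Hence
\[
\Phi(k)-\Phi_*\geq\nu\omega\bigl(k^d-r_*^d-d\,r_*^{d-1}(k-r_*)\bigr)\geq c(k-r_*)^2(k+r_*)^{d-2}.
\]
Put $Y=\nu|R^a\setminus S|+\nu D/4\geq0$. Dividing \eqref{key} by \eqref{plower} with $r=r_*$, we obtain
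\[
\widehat E\bigl[e^Y;\ \lceil\rho\rceil=k\bigr]\leq\exp\Bigl\{(k+r_*)^{d-2}\bigl[C(k+r_*)-c(k-r_*)^2\bigr]\Bigr\}.
\]
If $C'$ is large and $|k-r_*|\geq C'\sqrt{r_*}$, the right-hand side is at most $\exp\{-(k+r_*)^{d-1}\}$. The remaining terms sum to at most $\exp(Cr_*^{d-1})$. By Markov's inequality, with $\widehat P$-probability at least $1-C\exp(-r_*^{d-1})$,
\[
|\rho-r_*|\leq C\sqrt{r_*}\qquad\text{and}\qquad D+|R^a\setminus S|\leq Cr_*^{d-1}.
\]

On this event \eqref{defD} gives $|n-\omega r_*^d|\leq Cr_*^{d-1/2}$. Part 1 of Proposition~\ref{containers} gives
\[
\mathcal{A}(S)\leq C(n^2D)^{1/3}\leq Cr_*^{d-1/3},\qquad\Per(S)\leq Cr_*^{d-1}.
\]
A ball $B$ with $|S\,\triangle\,B|\leq Cr_*^{d-1/3}$ has volume $\omega r_*^d+O(r_*^{d-1/3})$. Changing its radius to $r_*$ and replacing $S$ by $R^a$ yields the first assertion. Every point of $R^{2a}\setminus R^a$ lies within distance $2a$ of $\partial S$, which yields the second. \qed

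\section{Proof of Theorem~\ref{quenched}}

Since $r_{2L}-r_L\to0$, it is enough to let $L$ run through the powers of $2$. Write $r=r_L$. Along this sequence $r^d$ grows linearly, so $\exp(-cr^{d-1})$ is summable.

\subsection{Proof of the lower bound}

Let $C$ be large. The ball $B(0,L)$ contains at least $c(L/r)^d$ disjoint closed balls of radius $r-C+a$. Since $e^{-\nu\omega r^d}=L^{-d}$, each of them is free of Poisson points with probability at least $L^{-d}\exp(r^{d-1})$, for large $L$. By independence and the Borel--Cantelli lemma, almost surely one of them is free for all large $L$. Start the particles at its center.

\subsection{Proof of the upper bound}

The set $B(0,L)\setminus K$ is too large for a direct use of Theorem~\ref{fk}. We bound the isoperimetric radius in windows of radius $r^5$, and cut the tree into pieces that fit in one window.

\medskip
\noindent\underline{The environment:}
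Put $v=\omega(r+1)^d$ and $\Lambda=7d\nu^{-1}\log r$. Fix $z\in\mathbb{Z}^d\cap B(0,2L)$, and consider unions $E'$ of cells that meet $B(z,r^5)$. Such a union is determined by its boundary faces, so at most $r^{6dj}$ of them have perimeter $j$. The probability that some $E'$ with $|E'|\geq v+\Lambda\Per(E')$ contains no Poisson point is therefore at most
\[
\sum_{j\geq1}r^{6dj}e^{-\nu v-\nu\Lambda j}\leq e^{-\nu v}\leq L^{-d}e^{-cr^{d-1}}.
\]
By the Borel--Cantelli lemma, almost surely, for all large $L$ there is no such $E'$ for any $z$. Fix such a configuration and such an $L$.

Let $\Omega=B(z,r^5)\setminus K$ and $E\subset\Omega$. Let $E'$ be the union of the cells in which $E$ has volume at least $1/2$. A cell that contains a Poisson point lies in $K$, so $E'$ contains no Poisson point. Applying \eqref{rel} to single cells and to pairs of adjacent cells gives $|E\,\triangle\,E'|+\Per(E')\leq C\Per(E)$. Hence
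\[
|E|\leq v+C\Lambda\Per(E).
\]
Since $(s-v)/I(s)$ is increasing, it follows that $\kappa(s)I(s)\geq(s-v)/(C\Lambda)$ for $s>v$. Therefore, whenever $\Omega$ is nonempty,
\begin{equation}\label{window}
\rho(\Omega)\leq\int_0^{v+1}\frac{\mathrm{d}s}{I(s)}+C\Lambda\int_{v+1}^{\omega r^{5d}}\frac{\mathrm{d}s}{s-v}\leq r+C(\log r)^2=:\bar r .
\end{equation}

\medskip
\noindent\underline{The tree:}
It suffices to consider a deterministic tree, since the bound can then be averaged. Decompose the tree by Lemma~\ref{cut}, with radius $\bar r$ and $A=\bar r^2$. By part 3 of Lemma~\ref{gauss}, for large $L$ every piece satisfies
\[
P(M_i>\bar r^4)\leq e^{-2A}\leq F_i(\bar r).
\]
A piece that starts in $B(0,L)$ and has $M_i\leq\bar r^4$ stays in the window around the lattice point nearest to its starting point. So Theorem~\ref{fk} and \eqref{window} give
\[
\sup_xP_x\bigl(R_i\subset B(0,L)\setminus K\bigr)\leq2F_i(\bar r).
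\]

For $i\geq1$ we have $g_i(\bar r)\geq\bar r^2$ and $g_i(\bar r^4)\leq1$. Let $C$ be the constant in Lemma~\ref{glue}. The convexity of $t\mapsto g_i(e^t)$ implies that, for large $L$,
\[
g_i(\bar r)-g_i(\bar r+1)\geq\frac{\log(1+1/\bar r)}{3\log\bar r}\,(\bar r^2-1)\geq\log2+d\log\bigl(C(\bar r+1)\bigr).
\]
Using both inequalities of Lemma~\ref{glue}, we conclude that
\[
\sup_xP_x\bigl(R\subset B(0,L)\setminus K\bigr)\leq2^{k+1}\prod_{i=0}^kF_i(\bar r)\leq2\bigl(C(\bar r+1)\bigr)^{-dk}\prod_{i=0}^kF_i(\bar r+1)\leq2F(\bar r+2).
\]
None of the conditions on $L$ involved the tree. \qed

\section{Proof of Theorem~\ref{bbm}}

In this section constants may also depend on the branching mechanism. Let $M(t)$ be the maximal displacement up to time $t$, and let $N(t)$ be the number of particles at time $t$. Let $F_t,g_t,\Phi_t$ be the functions associated with the tree $\T_t$. They are now random. By \eqref{var},
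\[
\bigl|(-\log p_t)^{1/d}-(\inf\Phi_t)^{1/d}\bigr|\leq C,
\]
so it suffices to prove both statements with $\inf\Phi_t$ in place of $-\log p_t$. Applying part 2 of Lemma~\ref{gauss} to the subtrees born at time $s<t$, we get
\begin{equation}\label{subtrees}
E\bigl[F_t(r)\mid N(s)\bigr]\leq P\bigl(M(t-s)\leq r\bigr)^{N(s)}.
\end{equation}

\subsection{Proof of part 1}

Put $v=\sqrt{2\beta m}$, and let $0<\varepsilon<1/2$. By \cite[Theorem 3]{OCE2017}, $M(t)/t\to v$ in probability, conditioned on non-extinction. Hence, on non-extinction, $F_t((v+\varepsilon)t)\to1$ in probability. This gives $\inf\Phi_t\leq\nu\omega(v+\varepsilon)^dt^d+1$ with conditional probability tending to one.

Now take $s=\varepsilon t$ and $r=(1-2\varepsilon)vt$. By the same theorem, $P(M(t-s)\leq r)\leq e^{-2c}$ for large $t$. By \eqref{subtrees} and Markov's inequality, $P(g_t(r)<cN(s)\mid N(s))\leq e^{-cN(s)}$. On non-extinction $N(s)$ grows exponentially \cite{AN1972}. So, with conditional probability tending to one,
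\[
\inf\Phi_t\geq\min\{\nu\omega r^d,g_t(r)\}=\nu\omega r^d .
\]
Let $\varepsilon\to0$. \qed

\subsection{Proof of part 2}

By scaling we may take $\beta=1$. Put
\[
\mu_t=\sqrt2\,t+\frac{d-4}{2\sqrt2}\log t,
\]
and let $M'(t)$ be the largest norm of a particle at time $t$. Mallein \cite{M2015} proved that $(M'(t)-\mu_t)_{t\geq1}$ is tight, and that $P(M'(t)\geq\mu_t+y)\leq Cye^{-\sqrt2y}$ for $1\leq y\leq\sqrt t$. For $y>\sqrt t$, the first moment gives the bound $Ct^Cy^de^{-\sqrt2y}$.

Clearly $M(t)\geq M'(t)$. Also $P(M(t)\geq r)\leq2P(M'(t)\geq r)$, as one sees by following a line of descent from the first particle that reaches the sphere of radius $r$. Hence there is $y_0>0$ such that, for all $t\geq1$ and all $y$,
\begin{equation}\label{tails}
P\bigl(M(t)>\mu_t+y\bigr)\leq Ce^{-6y/5},\qquad P\bigl(M(t)\leq\mu_t-y_0\bigr)\leq e^{-2}.
\end{equation}

Since $p_t$ is positive and nonincreasing in $t$, only large $t$ matters. Choose $s\in[(d-1)\log t,(d-1)\log t+1)$ so that $u=t-s$ is an integer. Then
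\[
\mu_u=\sqrt2\,t-\frac{3d}{2\sqrt2}\log t+O(1).
\]
We show that $t^{1-d}(\inf\Phi_t-\nu\omega\mu_u^d)$ is tight, which proves the theorem.

\medskip
\noindent\underline{Upper bound:}
For $j=0,\dots,u$, call a particle alive at time $s+j$ \emph{bad} if the tree of its descendants up to time $t$ satisfies $F(\mu_u)<1/2$. No particle is bad at time $t$. For $j<u$ we have $\mu_u-\mu_{u-j}\geq\sqrt2\,j-C\log(1+j)$. So, by Markov's inequality and \eqref{tails}, a given particle at time $s+j$ is bad with probability at most
\[
2P\bigl(M(u-j)>\mu_u\bigr)\leq Ce^{-3j/2}.
\]

Let $\T'$ be the tree obtained by stopping each line of descent at the first of the times $s,s+1,\dots,t$ at which it is not bad. Cut $\T'$ at the times in $s+\mathbb{Z}$. Between two consecutive cuts, it splits into as many intervals as there are particles at the later cut. This decomposes $\T'$ into some number $k$ of intervals of length at most $1$. By H\"{o}lder's inequality,
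\[
Ek\leq Ce^s+\sum_{j\geq0}e^{s+j}\bigl(EN(1)^4\bigr)^{1/4}\bigl(Ce^{-3j/2}\bigr)^{3/4}\leq Ce^s\leq Ct^{d-1}.
\]
By Lemma~\ref{glue} with $r=1$, the motion on $\T'$ stays in $\bar B(0,2)$ with probability at least $e^{-Ck}$. At most $k$ subtrees are attached to the leaves of $\T'$. Each of them, independently, stays within distance $\mu_u$ of its root with probability at least $1/2$. Hence $g_t(\mu_u+2)\leq Ck$, and
\begin{equation}\label{gupper}
E\,g_t(\mu_u+2)\leq Ct^{d-1}.
\end{equation}
Evaluating $\Phi_t$ at $\mu_u+2$ gives the required upper bound.

\medskip
\noindent\underline{Lower bound:}
Fix $z\geq1$, and put $r=\mu_{u-z}-y_0$. For large $t$ we have $0\leq\mu_u-r\leq2z+y_0$. By \eqref{subtrees} at time $s+z$ and \eqref{tails}, $g_t(r)\geq N(s+z)$ with probability tending to one. Moreover, $e^{-s-z}N(s+z)$ converges to an exponential random variable, and $e^s\geq t^{d-1}$.

Let $\eta>0$. In view of \eqref{gupper}, we can choose $z$ so large that, for all large $t$, with probability at least $1-\eta$,
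\[
\frac{g_t(r)-g_t(\mu_u+2)}{\mu_u+2-r}\geq\nu\omega d\,r^{d-1}.
\]
On this event the convexity of $g_t$ shows that $\Phi_t$ is nonincreasing on $(0,r]$. Therefore
\[
\inf\Phi_t\geq\nu\omega r^d\geq\nu\omega(\mu_u-2z-y_0)^d .
\]
This completes the proof of Theorem~\ref{bbm}. \qed

\end{document}
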